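# Covariance Growth of Learning in Games: Follow-the-Regularized-Leader meets Loewner

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Feng, Piliouras and Wang (2024) on covariance growth under Follow-the-Regularized-Leader (FTRL) in two-player zero-sum games. The original proof works out Jordan normal forms for continuous time FTRL and for its Euler and Symplectic discretizations. Ours exhibits one covariance matrix whose evolution is explicit and compares every other covariance with it in the Loewner order. The theorem as printed needs three corrections, each forced by a small example. We prove the corrected theorem for every initial covariance and identify exactly when its lower bounds hold. We also give a short proof of the accompanying Heisenberg-type inequality, with its smallness hypothesis made precise.

## 1 Introduction

FTRL is a standard model of learning in repeated games. In zero-sum games its trajectories generally do not settle: they recur in continuous time (Mertikopoulos et al., 2018) and move away from equilibrium under simultaneous updates (Bailey & Piliouras, 2018). An observer who knows the initial state only approximately therefore needs to know how fast the error spreads.

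Cheung et al. (2022) measured this spread by differential entropy. Feng, Piliouras and Wang (2024), cited below as FPW, measured it by the covariance of cumulative strategies and payoffs. Their main result (FPW, Theorem 5.1) concerns Euclidean regularizers. Covariance grows exponentially under Euler discretization, and at most quadratically in continuous time and under Symplectic discretization. Their proof treats the three dynamics in turn, using characteristic and minimal polynomials, the sizes of Jordan blocks, and the zero pattern of generalized eigenvectors. This raises a question:

*Can the growth rates be read off from a single solution?*

They can. We know of no other published proof of the theorem, and the closest earlier arguments concern deterministic trajectories. Gidel et al. (2019) show by spectral methods that the squared distance to equilibrium grows like $(1+\eta^2\|A\|^2)^t$ under simultaneous gradient updates and stays bounded under alternating ones. Bailey et al. (2020) reprove boundedness through a conserved quadratic energy; see also Katona et al. (2024). The first method analyzes the spectrum of each scheme. The second uses an energy that is degenerate on the directions responsible for quadratic growth. Our comparison covers all directions and all three dynamics at once.

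**Our contributions.**

- We bound the covariance of all three dynamics, from above and below, by one explicit formula (Proposition 5.2). The growth rates follow directly (Theorem 5.1).
- We show that the printed theorem is false in three respects (Proposition 4.1). Theorem 5.1 corrects these and gives the leading term of each entry, so it decides when a two-sided rate is valid.
- For general regularizers, we prove the Heisenberg-type inequality (FPW, Theorem 5.4) with explicit error terms (Theorem 5.4).

**Technical innovations.** The map $P\mapsto TPT^\top$ preserves the Loewner order, a standard fact in linear systems theory. Hence one positive definite solution controls all the others. Our step is to write down such a solution, including for singular games. Checking it takes a few products of $2\times2$ block matrices. Its main term comes from known energies: it is the blockwise adjugate of the matrix of the oscillator energy or, in the Symplectic case, of the energy of Bailey et al. (2020).

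For general regularizers we follow FPW's plan of reducing to the linear inequality of Hsiao & Scheeres (2006); see also de Gosson (2012). We reprove the form we need by the usual argument for affine non-squeezing (McDuff & Salamon, 2017). The Gaussian case uses a variance bound of Cacoullos (1982), which we also reprove.

## 2 Preliminaries

**Learning in games.** Player 1 receives $\langle x_1,Ax_2\rangle$ and player 2 receives its negative, where $A\in\mathbb R^{n\times m}$. Put $M=AA^\top$ and let $\gamma$ be its largest eigenvalue. Let $\Pi$ and $\Gamma$ be the orthogonal projections onto $\ker M$ and $\ker(M-\gamma I)$.

**Follow-the-Regularized-Leader.** Player $i$ has a strongly convex regularizer $h_i$ with convex conjugate $h_i^*$, and plays $\nabla h_i^*(y_i)$ when the cumulative payoff vector is $y_i$. The Euclidean regularizer is $\frac12|x|^2$ on the whole space. This normalization gives $\nabla h_i^*(y)=y$, as in FPW's equations.

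**Hamiltonian systems.** Let $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$. A matrix $S$ is *symplectic* if $SJS^\top=J$. Poincaré's theorem states that if $H$ is $C^2$, then the flow $\phi_t$ of $\dot z=J\nabla H(z)$ has a symplectic Jacobian at every point (Hairer et al., 2006, Theorem VI.2.4). We need this only for general regularizers.

### 2.1 Measures of Uncertainty

We write $\mathrm{Cov}(U)$ for the covariance matrix of a random vector, $\|U\|_2=(\mathbb E|U|^2)^{1/2}$, and $\Delta$ for standard deviation. The Loewner order $P\preceq Q$ means that $Q-P$ is positive semidefinite. The symbols $\mathcal O$, $o$ and $\Theta$ refer to absolute values as $t\to\infty$.

Let $B$ be the closed unit ball. The *linear symplectic width* $w_L(P)$ is the supremum of $\pi r^2$ over all $r\ge0$ such that the ellipsoid $P^{1/2}B$ contains a translate of $rSB$ for some symplectic $S$. It is positive exactly when $P\succ0$.

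## 3 Setup

**Canonical coordinates of FTRL.** Let $X$ and $y$ be the cumulative strategy and cumulative payoff of player 1. For player 2, replace $A$ by $-A^\top$. Continuous time FTRL is the Hamiltonian system in $Z=(X,y)$ with

$$H(X,y)=h_1^*(y)+h_2^*(c-A^\top X),$$

where the fixed vector $c$ is the initial payoff vector of player 2 (Bailey & Piliouras, 2019). For Euclidean regularizers this reads $\dot X=y$, $\dot y=-MX+Ac$. The constant $Ac$ disappears when means are subtracted, so the centered variables satisfy

$$\dot Z=LZ,\qquad L=\begin{pmatrix}0&I\\-M&0\end{pmatrix}.$$

**Euler discretization.** With step size $\eta>0$, one step multiplies $Z$ by $I+\eta L$.

**Symplectic discretization.** The half steps $y\leftarrow y-\eta MX$ and $X\leftarrow X+\eta y$ have matrices

$$U=\begin{pmatrix}I&0\\-\eta M&I\end{pmatrix},\qquad V=\begin{pmatrix}I&\eta I\\0&I\end{pmatrix}.$$

One step multiplies $Z$ by $VU$ (Type I) or by $UV$ (Type II).

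**Random initialization.** We move the time $t_0$ at which noise is introduced to $0$, and let $P(t)=\mathrm{Cov}(Z(t))$. Put $\tau=t$ in continuous time and $\tau=\eta t$ in discrete time. In each of the three linear dynamics, $Z(t)=T_tZ(0)$ for a deterministic matrix $T_t$, so

$$P(t)=T_tP(0)T_t^\top. \tag{1}$$

## 4 Deficiency of the Printed Statements

FPW's Theorem 5.1 assumes only $P(0)\neq0$ and makes the following claims about every entry of $\mathrm{Cov}(X(t))$ and $\mathrm{Cov}(y(t))$. Under Euler discretization the entries are $\Theta((1+\gamma\eta^2)^{2t})$. In the other two dynamics they are $\mathcal O(1)$, except that those of $\mathrm{Cov}(X(t))$ are $\Theta(t^2)$ when $M$ is singular. This cannot be proved word for word.

**Proposition 4.1.**

1. *If $A=[1]$ and $P(0)=I$, Euler discretization gives $P(t)=(1+\eta^2)^tI$.*
2. *Let $A=\mathrm{diag}(1,0)$. If $P(0)=I$, the two coordinates of $X(t)$ are uncorrelated in all three dynamics. If $P(0)=\mathrm{diag}(1,1,1,0)$, then $P(t)=P(0)$ in continuous time.*
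3. *If $A=[1]$, $P(0)=I$ and $\eta=2$, then $P(t)$ is unbounded under Symplectic discretization.*

By item 1, the Euler exponent must be $t$ rather than $2t$. The slip is in FPW's Appendix C.2.2, where $1+\gamma\eta^2$ is taken as the modulus of $1+i\eta\sqrt\gamma$. By item 2, entrywise lower bounds need a nondegeneracy condition. By item 3, the Symplectic case needs a bound on the step size. FPW's proof assumes $\gamma\eta^2\le2$, and we will need only $\gamma\eta^2<4$.

FPW's Theorem 5.4 assumes that the initial standard deviations are sufficiently small. At a given time, the threshold cannot be uniform over all distributions.

**Proposition 4.2.** *There is an FTRL system whose flow has all differentials bounded by $4$ for $0\le t\le1$, with the following property. For some initializations with $P(0)\succ0$ arbitrarily small, $\Delta X(1)=0$.*

Both propositions are proved in Appendix A.

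## 5 Covariance in FTRL

### 5.1 Covariance evolution with the Euclidean regularizer

**Theorem 5.1.** *Let both players use the Euclidean regularizer, let $P(0)$ be arbitrary, and let $\alpha,\beta\in[n]$.*

1. *Under Euler discretization with $A\ne0$, put $\rho=1+\gamma\eta^2$. Then $\mathrm{Cov}(X_\alpha(t),X_\beta(t))$ and $\mathrm{Cov}(y_\alpha(t),y_\beta(t))$ are $\mathcal O(\rho^t)$. Moreover:*

   - *Both are $\Theta(\rho^t)$ if $P(0)\succ0$, $\Gamma_{\alpha\beta}\neq0$, and either $\alpha=\beta$ or $\gamma$ is a simple eigenvalue.*
   - *For every $P(0)$, with $w=\Gamma\big(y(0)+i\sqrt\gamma X(0)\big)$ and $\psi=\arctan(\eta\sqrt\gamma)$,*
   $$\begin{aligned}\rho^{-t}\,\mathrm{Cov}(y(t))&=\mathrm{Cov}\big(\mathrm{Re}(e^{i\psi t}w)\big)+o(1),\\ \gamma\rho^{-t}\,\mathrm{Cov}(X(t))&=\mathrm{Cov}\big(\mathrm{Im}(e^{i\psi t}w)\big)+o(1).\end{aligned}\tag{2}$$
   *In particular, $\operatorname{tr}P(t)=\Theta(\rho^t)$ if and only if $w$ is not almost surely constant.*

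2. *In continuous time, and under Symplectic discretization with $\gamma\eta^2<4$, we have $\mathrm{Cov}(y_\alpha(t),y_\beta(t))=\mathcal O(1)$. Moreover:*

   - *If $M$ is non-singular, then $\mathrm{Cov}(X_\alpha(t),X_\beta(t))=\mathcal O(1)$.*
   - *If $M$ is singular, then*
   $$\mathrm{Cov}(X(t))=\tau^2Q+\mathcal O(t),\qquad Q=\Pi\,\mathrm{Cov}(y(0))\,\Pi. \tag{3}$$
   *Thus $\mathrm{Cov}(X_\alpha(t),X_\beta(t))=\Theta(t^2)$ if and only if $Q_{\alpha\beta}\ne0$. If $P(0)\succ0$, then $Q\neq0$.*

If $A=0$, the two discretizations coincide and part 2 applies to both. Formulas (2) and (3) settle every entry for every initialization: an entry has the two-sided rate exactly when its leading coefficient eventually stays away from zero.

The theorem is read off from the following comparison. Put $R=I+\eta^2M$ for Euler discretization and $R=I$ for the other two dynamics.

**Proposition 5.2.** *Consider any of the three dynamics, with $\gamma\eta^2<4$ in the Symplectic case. There are constants $0\le a\le b$, with $a>0$ if $P(0)\succ0$, such that for all $t\ge0$,*

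$$\begin{aligned}a\,(R^t+\tau^2\Pi)&\preceq\mathrm{Cov}(X(t))\preceq b\,(R^t+\tau^2\Pi),\\ a\,(R^tM+\Pi)&\preceq\mathrm{Cov}(y(t))\preceq b\,(R^tM+\Pi).\end{aligned}\tag{4}$$

The factor $R^t$ accounts for exponential growth and the term $\tau^2\Pi$ for quadratic growth. Both results are proved in Appendix B.

The strategy played equals $y$, up to a shift by one step in the Type I scheme, so the rates for $y$ also hold for actual strategies. Chebyshev's inequality turns (4) into a bound on prediction error.

**Corollary 5.3.** *In the setting of Theorem 5.1(2), for every $k>0$, each of the events*

$$|X_\alpha(t)-\mathbb EX_\alpha(t)|>k\sqrt{b(1+\tau^2)},\qquad |y_\alpha(t)-\mathbb Ey_\alpha(t)|>k\sqrt{b(1+\gamma)}$$

*has probability at most $k^{-2}$.*

### 5.2 Covariance evolution with general regularizers

Now let $h_1^*$ and $h_2^*$ be $C^2$, and let $\phi_t$ be the flow of continuous time FTRL. Differentials are measured in operator norm.

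**Theorem 5.4.** *Let $t$ be any time at which $\phi_t$ is $C^2$ with $\|D^2\phi_t\|\le K$ everywhere. Then for every $\alpha\in[n]$,*

$$\Delta X_\alpha(t)\,\Delta y_\alpha(t)\ge\kappa\,\frac{w_L(P(0))}{\pi}$$

*in each of the following cases.*

1. *$Z(0)$ is Gaussian, and $\kappa=1-K^2\operatorname{tr}P(0)$.*
2. *$Z(0)=\mu+\varepsilon\xi$ for a centered, square-integrable $\xi$, and also $\|D\phi_t\|\le K$ everywhere. Here $\kappa$ depends only on $K$, $\varepsilon$ and the law of $\xi$, and $\kappa\to1$ as $\varepsilon\downarrow0$.*

*In both cases, sufficiently small initial noise gives FPW's constant $1/\sqrt2$.*

Case 2 interprets small noise as a fixed distribution scaled down. By Proposition 4.2, some such convention is necessary. Case 2 also counts the first differential among the bounded ones. That bound is automatic on bounded time intervals by Grönwall's inequality, since strong convexity makes $\nabla H$ Lipschitz. Without it, we claim a threshold uniform over all times only in the Gaussian case. The proof is in Appendix C.

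## 6 An Example

Take $A=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}$, one of FPW's test matrices, and $P(0)=I$. Then $\gamma=4$, every entry of $\Pi$ is $\frac12$, and $\Gamma=I-\Pi$. In continuous time, (4) holds with $a=\frac14$ and $b=1$, so

$$\tfrac14\big(1+\tfrac12t^2\big)\le\mathrm{Var}(X_\alpha(t))\le1+\tfrac12t^2,\qquad \tfrac58\le\mathrm{Var}(y_\alpha(t))\le\tfrac52.$$

The exact values are $1+\frac12t^2-\frac38\sin^22t$ and $1+\frac32\sin^22t$, so both upper bounds are attained. Under Euler discretization, every entry of $\mathrm{Cov}(X(t))$ and $\mathrm{Cov}(y(t))$ is $\Theta((1+4\eta^2)^t)$.

## 7 Conclusion

The covariance growth rates of Euclidean FTRL follow from one explicit solution and the monotonicity of the Loewner order. The argument corrects the Euler exponent and shows when the lower bounds are valid. It relies on linearity, and it would be interesting to find a comparable principle for entropic regularizers.

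## A Proofs for Section 4

**Proof of Proposition 4.1.**

1. Here $I+\eta L$ is $\sqrt{1+\eta^2}$ times a rotation. Apply (1).
2. The coordinate pairs $(X_\alpha,y_\alpha)$, $\alpha=1,2$, evolve separately, so they remain uncorrelated. In continuous time the first pair rotates. The centered second pair is constant when its payoff coordinate has variance zero.
3. Here $VU=-(I-E)$, where $E=\begin{pmatrix}-2&2\\-2&2\end{pmatrix}$ satisfies $E^2=0$. Hence $T_t=(-1)^t(I-tE)$, and $\operatorname{tr}(T_tT_t^\top)$ is unbounded. ∎

**Proof of Proposition 4.2.** Take $n=1$, $A=0$ and $h_1^*(y)=y^2+\cos y$. The second derivative of $h_1^*$ lies in $[1,3]$, so it is the conjugate of a strongly convex regularizer. The flow is

$$\phi_t(X,y)=\big(X+t(2y-\sin y),\,y\big),$$

and its differentials are bounded by $4$ for $0\le t\le1$. Let $y(0)$ be uniform on $[0,\varepsilon]$ and put $X(0)=\sin y(0)-2y(0)$. Then $X(1)=0$, and $P(0)\to0$ as $\varepsilon\to0$. Also $P(0)\succ0$, because sine is not affine on any interval. ∎

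## B Proof of Theorem 5.1

### B.1 Proof of Proposition 5.2

Define

$$G_\theta=\begin{pmatrix}I&\theta M\\ \theta M&M\end{pmatrix},\qquad N_\tau=\begin{pmatrix}\tau^2\Pi&\tau\Pi\\ \tau\Pi&\Pi\end{pmatrix}.$$

Take $\theta=0$ in continuous time and for Euler discretization, $\theta=\eta/2$ for Type I, and $\theta=-\eta/2$ for Type II. We claim that

$$T_t\,(G_\theta+N_0)\,T_t^\top=R^tG_\theta+N_\tau, \tag{5}$$

where $R^t$ multiplies each block. All blocks that occur commute with $M$.

Since $M\Pi=0$, each dynamics carries $\binom{0}{\Pi}$ to $\binom{\tau\Pi}{\Pi}$. Hence $T_tN_0T_t^\top=N_\tau$. It remains to check the term $G_\theta$.

- *Continuous time.* The matrix $LG_0=\begin{pmatrix}0&M\\-M&0\end{pmatrix}$ is skew-symmetric, so $LG_0+G_0L^\top=0$. Thus $e^{tL}G_0e^{tL^\top}$ is constant.
- *Euler discretization.* In addition $LG_0L^\top=\mathrm{diag}(M,M^2)$, so $(I+\eta L)G_0(I+\eta L)^\top=RG_0$.
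- *Symplectic discretization.* Multiplying out gives $UG_{\eta/2}U^\top=G_{-\eta/2}$ and $VG_{-\eta/2}V^\top=G_{\eta/2}$. So a full step of either type fixes its $G_\theta$.

This proves (5).

The matrix $G_\theta+N_0$ is positive definite. Indeed, its upper left block is $I$, and the Schur complement $\Pi+M(I-\theta^2M)$ is positive definite because $\theta^2\gamma<1$. We may therefore choose $0\le a\le b$ with

$$a\,(G_\theta+N_0)\preceq P(0)\preceq b\,(G_\theta+N_0),$$

and with $a>0$ if $P(0)\succ0$. Multiply by $T_t$ on the left and by $T_t^\top$ on the right. By (1) and (5),

$$a\,(R^tG_\theta+N_\tau)\preceq P(t)\preceq b\,(R^tG_\theta+N_\tau).$$

The two diagonal blocks give (4). ∎

### B.2 Reading off the rates

Assume all variables are centered. We use two consequences of the Cauchy–Schwarz inequality. A covariance is at most the product of the two standard deviations, and

$$\|\mathrm{Cov}(W+W')-\mathrm{Cov}(W)\|\le2\|W\|_2\|W'\|_2+\|W'\|_2^2. \tag{6}$$

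**Continuous time and Symplectic discretization.** Here $R=I$, and $\Pi=0$ when $M$ is non-singular. So (4) gives all the $\mathcal O(1)$ bounds. Since $\Pi M=0$, the vector $\Pi y$ is constant, and therefore

$$X(t)=\tau\,\Pi y(0)+\big[\Pi X(0)+(I-\Pi)X(t)\big].$$

By (4), $\mathrm{Cov}((I-\Pi)X(t))\preceq b(I-\Pi)$, so the bracket is bounded in $\|\cdot\|_2$. Now (6) gives (3). If $P(0)\succ0$, then $Q$ has the same rank as $\Pi$.

**Euler discretization.** Since $\|R\|=\rho>1$, (4) gives the $\mathcal O(\rho^t)$ bounds. On the range of $I-\Gamma$, every eigenvalue of $R$ is smaller than $\rho$. So by (4), the vectors $(I-\Gamma)X(t)$ and $(I-\Gamma)y(t)$ are $o(\rho^{t/2})$ in $\|\cdot\|_2$. By (6),

$$\mathrm{Cov}(X(t))=\mathrm{Cov}(\Gamma X(t))+o(\rho^t),\qquad \mathrm{Cov}(y(t))=\mathrm{Cov}(\Gamma y(t))+o(\rho^t). \tag{7}$$

Suppose $P(0)\succ0$. By (4), $\mathrm{Cov}(\Gamma X(t))$ lies between $a\rho^t\Gamma$ and $b\rho^t\Gamma$, and so does $\gamma^{-1}\mathrm{Cov}(\Gamma y(t))$. Together with (7), this gives $\Theta(\rho^t)$ for each diagonal entry with $\Gamma_{\alpha\alpha}\neq0$. If $\gamma$ is simple, both matrices are scalar multiples of the rank-one matrix $\Gamma$, so the same holds for every entry with $\Gamma_{\alpha\beta}\ne0$.

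For arbitrary $P(0)$, use $\Gamma M=\gamma\Gamma$. One Euler step multiplies $\Gamma(y+i\sqrt\gamma X)$ by $1+i\eta\sqrt\gamma=\sqrt\rho\,e^{i\psi}$. Taking real and imaginary parts and applying (7) gives (2). The traces of the two right-hand sides of (2) add up to $\mathbb E|w|^2+o(1)$, which proves the statement about $\operatorname{tr}P(t)$. ∎

## C Proof of Theorem 5.4

Write $Z=Z(0)$, $\mu=\mathbb EZ$, $P=P(0)$ and $\sigma(u)=(u^\top Pu)^{1/2}$. We may assume $P\succ0$, since otherwise $w_L(P)=0$.

**Lemma C.1.** *For all $u,v\in\mathbb R^{2n}$, we have $\sigma(u)\sigma(v)\ge|u^\top Jv|\,w_L(P)/\pi$.*

*Proof.* Suppose $P^{1/2}B$ contains a translate of $rSB$, with $S$ symplectic. Comparing the widths of these two sets in direction $u$ gives $\sigma(u)\ge r|S^\top u|$, and likewise for $v$. Hence

$$\sigma(u)\sigma(v)\ge r^2|S^\top u|\,|S^\top v|\ge r^2|u^\top SJS^\top v|=r^2|u^\top Jv|.$$

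Take the supremum over $r$. ∎

Let $f$ and $g$ be the $X_\alpha$ and $y_\alpha$ components of $\phi_t$. Their gradients are $K$-Lipschitz. Since $D\phi_t$ is symplectic,

$$\nabla f^\top J\,\nabla g=1\quad\text{everywhere}. \tag{8}$$

**Case 1.** Put $u=\mathbb E\nabla f(Z)$ and $v=\mathbb E\nabla g(Z)$. Gaussian integration by parts gives $\mathbb E[(Z-\mu)f(Z)]=Pu$. Therefore

$$\sigma(u)^2=\mathrm{Cov}\big(u^\top Z,f(Z)\big)\le\sigma(u)\,\Delta f(Z).$$

So $\Delta f(Z)\ge\sigma(u)$, and likewise $\Delta g(Z)\ge\sigma(v)$. Next,

$$\mathbb E|\nabla f(Z)-u|^2\le\mathbb E|\nabla f(Z)-\nabla f(\mu)|^2\le K^2\operatorname{tr}P,$$

and the same holds for $g$. Averaging (8) and applying Cauchy–Schwarz gives

$$u^\top Jv=1-\mathbb E\big[(\nabla f(Z)-u)^\top J(\nabla g(Z)-v)\big]\ge1-K^2\operatorname{tr}P.$$

Lemma C.1 gives the claim. In particular, $\kappa>1/\sqrt2$ when $K^2\operatorname{tr}P\le\frac14$.

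**Case 2.** Put $u=\nabla f(\mu)$ and $v=\nabla g(\mu)$, and let $\lambda>0$ be the smallest eigenvalue of $\mathrm{Cov}(\xi)$. By (8) and $|u|,|v|\le K$, we have $|u|,|v|\ge1/K$. Hence $\sigma(u),\sigma(v)\ge\varepsilon\sqrt\lambda/K$. The bounds on the first two differentials give

$$|f(Z)-f(\mu)-u^\top(Z-\mu)|\le\varepsilon K\,m_\varepsilon,\qquad m_\varepsilon=\min\big\{\tfrac12\varepsilon|\xi|^2,\;2|\xi|\big\}.$$

Let $\delta=K^2\lambda^{-1/2}\|m_\varepsilon\|_2$. By dominated convergence, $\delta\to0$ as $\varepsilon\downarrow0$. The triangle inequality for standard deviations gives

$$\Delta f(Z)\ge\sigma(u)-\varepsilon K\|m_\varepsilon\|_2\ge(1-\delta)\,\sigma(u),$$

and likewise $\Delta g(Z)\ge(1-\delta)\,\sigma(v)$. Lemma C.1 and (8) give the claim with $\kappa=\max\{1-\delta,0\}^2$. In particular, $\kappa>1/\sqrt2$ when $\delta\le\frac17$. ∎
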